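\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\title[Random quantum trees up to the band edges]{Purely absolutely continuous spectrum up to the band edges for random quantum trees}
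\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weak random perturbations of the lengths, coupling constants and potentials on the universal cover of any finite quantum graph which has no leaves and is not a cycle. We prove that the spectrum is purely absolutely continuous on every compact set avoiding an explicit discrete set of energies. Band edges are allowed, and the distribution of the disorder may be singular. Inside the bands, we bound all moments of the Weyl--Titchmarsh functions in a single disorder window, and determine the non-Dirichlet energies at which this is possible. The discrete set cannot be reduced to the eigenvalues: we give an example where arbitrarily weak disorder localizes part of a purely absolutely continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that weak disorder leaves the spectrum of a periodic quantum tree purely absolutely continuous (AC), band edges included, except near a discrete set of energies.

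For the Anderson model on a regular tree, Klein \cite{Klein} proved purity on compact subsets of the interior of the free spectrum. A geometric proof was found in \cite{FHS} and extended in \cite{KLW} to a class of trees of finite cone type. The edges are harder, since the imaginary part of the free Green's function vanishes there. Aizenman and Warzel \cite{AW} discovered that resonances produce AC spectrum at and beyond the edges. Using their criterion, Drogin and Smart \cite{DS} showed that the whole spectrum is purely AC for weak bounded disorder. These last two results concern the regular tree, and require the potential to have a sufficiently regular density.

For quantum trees, Aizenman, Sims and Warzel \cite{ASW} proved that the equilateral tree keeps some AC spectrum when its lengths are weakly perturbed. Anantharaman, Ingremeau, Sabri and Winn \cite[Theorem 1.7]{AISW} obtained purity and resolvent estimates on universal covers. They assume that there are no potentials, that the couplings are nonnegative and that all degrees are at least $3$. They also impose a condition \textbf{(C2)}: each vertex $v$ has a child whose own children carry all the labels found among the children of $v$. The energies must stay away from the band edges and from the Dirichlet spectrum. The disorder window depends on the moment to be estimated, unless the couplings have a H\"older continuous law \cite[Theorem 1.8]{AISW}.

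We replace all these restrictions by the exclusion of a discrete set of energies. Theorem~\ref{thm:bulk} treats the interior of the bands and contains both theorems of \cite{AISW}. Theorem~\ref{thm:main}, our main result, crosses the band edges. Theorem~\ref{thm:loc} shows that an exceptional set is unavoidable, even where the unperturbed spectrum is purely AC.

\subsection{Some definitions}
Throughout, $\bG$ is a finite connected quantum graph of minimal degree at least $2$ which is not a cycle, and $\bT$ is its universal cover. This is condition \textbf{(C1)} of \cite{AISW}. The edges carry lengths $L_e$ and real continuous potentials $W_e$, and the vertices carry couplings $\alpha_v\in\R$. The operator $\cH=-\frac{d^2}{dx^2}+W$ acts on continuous functions $\psi$ whose outgoing derivatives at each vertex $v$ add up to $\alpha_v\psi(v)$. Its Green's function is $G^z(x,x')$, where $z\in\C^+$, and we put $\eta=\Im z$. Objects attached to the data lifted from $\bG$ carry an index $0$.

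A \emph{branch vertex} is a vertex of degree at least $3$. An \emph{arc} $b$ is a directed path between two consecutive branch vertices, its origin $o_b$ and its terminus $t_b$. The reversed arc is $\hat b$. The \emph{children} of $b$ are the arcs $b'\ne\hat b$ issuing from $t_b$. There are at least two of them, and $\sum_{b'}$ always denotes a sum over the children of $b$.

The \emph{cone} $\bT_b$ consists of $b$ and its descendants; the coupling at $o_b$ is not part of its data. For $z\in\C^+$ there is a unique square integrable solution $\psi_b$ of $\cH\psi=z\psi$ on $\bT_b$ with $\psi_b(o_b)=1$, see \cite[Section 2]{AISW}. The Weyl--Titchmarsh (WT) function and the multiplier of $b$ are
\[
R_b(z)=\psi_b'(o_b)\in\C^+,\qquad \zeta_b(z)=\psi_b(t_b).
\]

We fix a \emph{labelling} of the arcs by a finite alphabet. It must be invariant under the covering group, and arcs with the same label must have isomorphic labelled unperturbed cones. For instance, one may label an arc by its cone type, or by its projection to $\bG$. On functions of the label we define the matrix $(Mf)_b=\sum_{b'}f_{b'}$. Every cone contains a translate of every arc, so $M$ is irreducible \cite[Remark 3.7]{AISW}.

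\subsection{Exceptional energies}
By \cite[Proposition 3.2 and its proof]{AISW}, the functions $R_b^0$ and $\zeta_b^0$ have convergent Puiseux expansions at every real point. In particular,
\[
r_b(\lambda)=\lim_{\C^+\ni z\to\lambda}R_b^0(z)\in\C\cup\{\infty\}
\]
exists for all $\lambda\in\R$. The open set
\[
\Sigma=\{\lambda\in\R: r_b(\lambda)\in\C^+\text{ for all }b\}
\]
exhausts $\sigma(\cH_0)$ up to band edges and isolated points \cite[Theorem 1.4]{AISW}. Viewing $\zeta^0$ as a diagonal matrix indexed by the labels, we define the \emph{poles} and the \emph{resonant energies} by
\begin{align*}
\cP&=\{\lambda\in\sigma(\cH_0): r_b(\lambda)=\infty\text{ for some }b\},\\
\cR&=\{\lambda\in\Sigma:\det(1-\zeta^0(\lambda)^2M)=0\}.
\end{align*}
The set $\cE=\cP\cup\cR$ has no accumulation point in $\R$, and never contains the bottom of the spectrum (Lemma~\ref{lem:discrete}). A \emph{Dirichlet value} is a Dirichlet eigenvalue of an unperturbed arc.

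\subsection{Random perturbations}
Let $\cH^\omega_\eps$ be the operator with random data $(L^\omega,W^\omega,\alpha^\omega)$. Fix a point $o$ inside an edge, and call an arc \emph{outward} if its cone does not contain $o$. We use the following assumptions.
\begin{itemize}
\item[\textbf{(P0)}] For all $e$, $v$ and $t\in[0,1]$, the numbers $|L_e^\omega-L_e^0|$, $|\alpha_v^\omega-\alpha_v^0|$ and $|W_e^\omega(tL_e^\omega)-W_e^0(tL_e^0)|$ are at most $\eps$.
\item[\textbf{(P1)}] The data on two outward cones with no common edge are independent.
\item[\textbf{(P2)}] The data on two outward cones with the same label have the same law.
\end{itemize}
These are the assumptions used in \cite{AISW}, with potentials added. Following that paper, we say that \textbf{(Green-$s$)} holds on $I\subset\R$ if
\[
\sup_{z\in I+\ii(0,1]}\E\big[(\Im R_b(z))^{-s}\big]<\infty\quad\text{for all }b.
\]
For $X,w\in\C^+$, put $\gamma(X,w)=|X-w|^2/(\Im X\Im w)$.

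\begin{thm}\label{thm:bulk}
Let $I\subset\Sigma\setminus\cR$ be compact. There are $\eps_0>0$ and constants $C_s$ such that, under \textup{\textbf{(P0)}--\textbf{(P2)}} with $\eps\le\eps_0$,
\[
\sup_b\sup_{z\in I+\ii(0,1]}\E\big[\gamma(R_b(z),R_b^0(z))^s\big]\le C_s\eps^{2s}\qquad\text{for every }s\ge1 .
\]
In particular, \textup{\textbf{(Green-$s$)}} holds on $I$ for every $s$, and the spectrum of $\cH^\omega_\eps$ in $I$ is almost surely purely AC.
\end{thm}

Apart from Dirichlet values, this range of energies is optimal: at every other energy, an arbitrarily small perturbation violates \textbf{(Green-$s$)} for all $s>0$ (Proposition~\ref{prp:sharp}). The same proposition shows that $\cR$ consists of Dirichlet values as soon as some arc has a child with its own label. Condition \textbf{(C2)} provides such an arc, so Theorem~\ref{thm:bulk} contains \cite[Theorems 1.7 and 1.8]{AISW}.

As \textbf{(Green-$s$)} fails at band edges, a different estimate is needed there. We prove it for independent homogeneous disorder:
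\begin{itemize}
\item[\textbf{(P*)}] The variables $(L_e^\omega,W_e^\omega)$ and $\alpha_v^\omega$ are mutually independent, and their joint law is invariant under the covering group.
\end{itemize}
This implies \textbf{(P1)}. It also implies \textbf{(P2)} if arcs are labelled by their projections.

\begin{thm}\label{thm:main}
Let $K\subset\R\setminus\cE$ be compact and let $1<p<2$. There are $\eps_0,C>0$ such that, under \textup{\textbf{(P0)}}, \textup{\textbf{(P2)}} and \textup{\textbf{(P*)}} with $\eps\le\eps_0$,
\begin{equation}\label{e:main}
\sup_b\sup_{z\in K+\ii(0,1]}\E\Big[\sup_{x\in b}|G^z(x,x)|^p\Big]\le C .
\end{equation}
Moreover, the spectrum of $\cH^\omega_\eps$ in $K$ is almost surely purely AC.
\end{thm}

The set $K$ may contain neighbourhoods of band edges, so the theorem also covers the spectrum which the disorder creates outside $\sigma(\cH_0)$. The window $\eps_0$ is the same for all distributions, Bernoulli ones included.

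\begin{rem}
Suppose that every arc has a child with its own label, as happens for equilateral regular trees and for Cayley trees of free groups. Then $|\zeta_b^0|\le1$ by \eqref{e:current} below, so $R_b^0$ is locally bounded away from Dirichlet values by \eqref{e:h}. Thus $\cE$ consists of Dirichlet values, and Theorem~\ref{thm:main} applies to every compact set avoiding them.
\end{rem}

One might expect that it is always enough to avoid the eigenvalues of $\cH_0$. This is false.

\begin{thm}\label{thm:loc}
There is a graph $\bG$ as above for which $1\in\sigma(\cH_0)$, the spectrum of $\cH_0$ is purely AC near $1$, and the following holds. For every $\eps>0$ there are a perturbation satisfying \textup{\textbf{(P0)}} and \textup{\textbf{(P*)}} and an open interval $J\ni1$ such that, almost surely, $1\in\sigma(\cH^\omega_\eps)$ and the spectrum of $\cH^\omega_\eps$ in $J$ is pure point.
\end{thm}

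We do not claim that purity fails at every point of $\cE$. In particular, we leave open whether it can fail at a resonant energy.

Theorems~\ref{thm:bulk} and~\ref{thm:main} start from a concentration property of the WT functions (\S\ref{sec:conc}). We use the semi-metric $\gamma$ as in \cite{FHS,KLW,AB}. The variance argument, and the shifted base point at a band edge, adapt \cite[Section 4]{DS} to several labels; see also the sequential version in \cite{JL}. The principal new step is in \S\ref{sec:edge}. Near an edge, $\Im R_b$ concentrates at a scale $y$ for which we have no uniform lower bound. We show that a point with $|G^z(x,x)|\approx t$ sends a current much larger than $y$ through nearly $t^2$ arcs, and that its location can be recovered from any one of them. Mass transport then bounds the density of such points by about $t^{-2}$, whatever the value of $y$. Comparing resonances with volume growth is the idea of \cite{AW}, but our argument needs neither a density nor spectral averaging.

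\section{Green's function and hyperbolic estimates}

From now on $z$ stays in a bounded set and $\eps\le\frac12\min_e L_e^0$. Until Section~\ref{sec:ex}, constants $c,C>0$ do not depend on $\eps$, on $\eta$, or on the disorder and its law.

The Cauchy datum of a solution $\psi$ on $b$ is $\Psi_b=(\psi(o_b),\psi'(o_b))$. Let $T_b(z)\in SL_2(\C)$ be the transfer matrix which computes $\Psi_b$ from $\psi(t_b)$ and the sum of the derivatives of $\psi$ into the children of $b$. Rescaling the edges and using Gronwall's lemma, we get
\begin{equation}\label{e:lip}
\|T_b(z)-T_b^0(z')\|\le C(\eps+|z-z'|).
\end{equation}
Put $X_b=\sum_{b'}R_{b'}$ and let $\Phi_b$ be the M\"obius map induced by $T_b$. Then
\begin{equation}\label{e:rec}
T_b\binom{1}{X_b}=\zeta_b^{-1}\binom{1}{R_b},\qquad R_b=\Phi_b(X_b),\qquad \Phi_b'(X_b)=\zeta_b^2 .
\end{equation}
The current $\Im(\bar\psi\psi')$ decreases along $b$ by $\eta\int_b|\psi|^2\asymp\eta|\Psi_b|^2$. Hence
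\begin{equation}\label{e:current}
\Im\Phi_b(X)-|\Phi_b'(X)|\Im X\asymp\eta\,(1+|\Phi_b(X)|^2),\qquad X\in\C^+ .
\end{equation}
In particular, for fixed $z$, all $R_b$ lie in a deterministic compact subset of $\C^+$.

At a branch vertex put $F_v=\sum_{o_b=v}R_b-\alpha_v$, so that $G^z(v,v)=-1/F_v$. Up to sign, the Wronskian of $\psi_b$ and $\psi_{\hat b}$ on $b$ is $\zeta_{\hat b}F_{o_b}=\zeta_bF_{t_b}$. If $x\in\bT_{\hat b}$ lies behind $x'\in\bT_b$, then \cite[Lemma 2.1]{AISW} gives
\begin{equation}\label{e:green}
G^z(x,x')=G^z(x',x)=-\frac{\psi_{\hat b}(x)\psi_b(x')}{\zeta_{\hat b}F_{o_b}} .
\end{equation}
Integration by parts yields
\begin{equation}\label{e:ward}
\Im R_b=\eta\|\psi_b\|^2,\qquad \Im G^z(x,x)=\eta\|G^z(x,\cdot)\|^2 .
\end{equation}
Inside an edge, $-1/G^z(x,x)$ is the sum of the forward and backward WT functions at $x$. Since the current decreases along $b$, we obtain for $x\in b$
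\begin{equation}\label{e:crude}
|G^z(x,x)|\le\Big(\Im\frac{\psi_b'(x)}{\psi_b(x)}\Big)^{-1}\le C\,\frac{1+|X_b|^2}{\Im X_b}=C\big(2+\gamma(X_b,\ii)\big).
\end{equation}

\begin{lem}\label{lem:ac}
Let $J$ be a bounded open interval and $p>1$. Suppose that for each $b$, the expectation $\E\sup_{x\in b}|G^z(x,x)|^p$ is bounded on $J+\ii(0,1]$. Then the spectrum in $J$ is almost surely purely AC.
\end{lem}
\begin{proof}
For $f$ supported on $b$, \eqref{e:ward} gives
\[
\Im\langle f,G^zf\rangle=\eta\|G^zf\|^2\le\|f\|_1^2\sup_{x\in b}\Im G^z(x,x).
\]
By Fatou's lemma, almost surely $\liminf_{\eta\downarrow0}\int_J|\Im\langle f,G^{\lambda+\ii\eta}f\rangle|^p\,d\lambda<\infty$ for all such $f$. By weak compactness in $L^p$, their spectral measures have densities on $J$.
\end{proof}

We need three properties of $\gamma$. First, $\sqrt\gamma=2\sinh(d/2)$, where $d$ is the hyperbolic distance. The addition formula for $\sinh$ therefore gives
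\begin{equation}\label{e:tri}
1+\sqrt{\gamma(X,w')}\le\big(1+\sqrt{\gamma(X,w)}\big)\big(1+\sqrt{\gamma(w,w')}\big).
\end{equation}
Second, since $\Phi_b$ is a M\"obius map,
\begin{equation}\label{e:pick}
\gamma(\Phi_b(X),\Phi_b(w))=\frac{|\Phi_b'(X)|\Im X}{\Im\Phi_b(X)}\,\frac{|\Phi_b'(w)|\Im w}{\Im\Phi_b(w)}\,\gamma(X,w),
\end{equation}
and both fractions are at most $1-c\eta$ by \eqref{e:current}. Third, given points $w_b\in\C^+$, put
\[
\gamma_b=\gamma(R_b,w_b),\quad q_{bb'}=\frac{\Im w_{b'}}{\sum_{b''}\Im w_{b''}},\quad \xi_b=\frac{R_b-w_b}{\Im R_b},\quad \xi_b^{\rm av}=\frac{\sum_{b'}\xi_{b'}\Im R_{b'}}{\sum_{b'}\Im R_{b'}},
\]
where $b''$ also runs over the children of $b$. The variance identity for the weights $\Im R_{b'}$ reads
\begin{equation}\label{e:convex}
\gamma\Big(X_b,\sum_{b'}w_{b'}\Big)=\sum_{b'}q_{bb'}\gamma_{b'}-\Delta_b,\qquad
\Delta_b=\sum_{b'}q_{bb'}\frac{\Im R_{b'}}{\Im w_{b'}}|\xi_{b'}-\xi_b^{\rm av}|^2 .
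\end{equation}
If $\gamma(\Phi_b(\sum_{b'}w_{b'}),w_b)\le\sigma^2$, these three properties give, for any $\delta>0$,
\begin{equation}\label{e:key}
\gamma_b\le(1+\delta)(1+\sigma)^2\Big(\sum_{b'}q_{bb'}\gamma_{b'}-\Delta_b\Big)+(1+\delta^{-1})\sigma^2 .
\end{equation}

\section{The unperturbed tree}

\begin{lem}\label{lem:discrete}
The set $\cE$ has no accumulation point in $\R$, and $\inf\sigma(\cH_0)\notin\cE$.
\end{lem}
\begin{proof}
By \eqref{e:current}, $|\zeta^0(z)|^2M\Im R^0(z)<\Im R^0(z)$ for $z\in\C^+$. So $|\zeta^0(z)|^2M$ has spectral radius less than $1$, and $\det(1-\zeta^0(z)^2M)\ne0$. The first claim follows, since a nonzero Puiseux series has neither zeros nor poles in a small punctured neighbourhood of its centre.

Below the spectrum, each $R_b^0$ is real and increasing. Also $\sum_{o_b=v}R_b^0<\alpha_v^0$ there, because the diagonal Green's function is positive. So each $R_b^0$ has a finite real limit at $\inf\sigma(\cH_0)$.
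\end{proof}

Fix $\lambda\in\sigma(\cH_0)\setminus\cP$ and write $r_b=r_b(\lambda)$. By \eqref{e:rec}, the limits $\zeta_b^0=\zeta_b^0(\lambda)$ are finite and nonzero. The matrix $A=|\zeta^0|^2M$ is thus irreducible, with spectral radius $\varrho\le1$. Let $u>0$ be a Perron--Frobenius eigenvector, and put
\[
q_{bb'}=\frac{u_{b'}}{\sum_{b''}u_{b''}},\qquad q_*=\max q_{bb'}<1 .
\]
Along a path $b_0,\dots,b_n$, in which each arc is a child of the previous one,
\begin{equation}\label{e:decay}
\prod_{i<n}|\zeta_{b_i}^0|^2=\varrho^n\frac{u_{b_0}}{u_{b_n}}\prod_{i<n}q_{b_ib_{i+1}}\le Cq_*^n .
\end{equation}

\begin{lem}\label{lem:unp}
Let $\lambda\in\sigma(\cH_0)\setminus\cP$.
\begin{enumerate}[\rm(a)]
\item $F_v^0(\lambda)\ne0$ at every branch vertex.
\item $\varrho=1$. Either $\lambda\in\Sigma$, and we may take $u=\Im r$, or all $r_b$ are real.
\item If the $r_b$ are real, the equations $r'_b=\Phi_b^0(\sum_{b'}r'_{b'})$ at energy $\lambda$ have no solution $r'$ which depends only on the label and takes values in $\C^+$.
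\end{enumerate}
\end{lem}
\begin{proof}
(a) If $F^0_{o_b}(\lambda)=0$, the limits of $\psi_b$ and $\psi_{\hat b}$ are proportional on $b$. Then $\zeta_b^0\zeta_{\hat b}^0=1$ and $F^0_{t_b}(\lambda)=0$. This propagates to all arcs, contradicting \eqref{e:decay} for a long path and its reverse.

(b) Suppose $\varrho<1$. By \eqref{e:current}, $(1-|\zeta^0(z)|^2M)\Im R^0(z)=O(\eta)$ near $\lambda$, so $\Im R^0(z)=O(\eta)$. Thus the norms $\|\psi_b\|$ are bounded near $\lambda$. By (a) and \eqref{e:green}, so are the norms $\|G_0^z(x,\cdot)\|$. For compactly supported $f$ we get $\Im\langle f,G_0^zf\rangle=O(\eta)$ in a fixed neighbourhood of $\lambda$. Stone's formula gives $\lambda\notin\sigma(\cH_0)$, a contradiction. The alternative follows from $\Im r=A\Im r$ and irreducibility.

(c) Suppose $r'$ exists, and take $z=\lambda+\ii\eta$ with $\eta\downarrow0$. Put $\gamma_b=\gamma(R_b^0(z),r_b')$. At energy $z$ we have $\Phi_b^0(\sum_{b'}r'_{b'})=r_b'+O(\eta)$, while $|R_b^0(z)-r_b'|\ge c$. Hence \eqref{e:current}, \eqref{e:pick} and \eqref{e:convex} give
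\[
\gamma_b\le(1+C\eta)\Big(1-\frac{c\eta}{\Im R_b^0(z)}\Big)\max_{b'}\gamma_{b'} .
\]
Since $\Im R_b^0(z)\to0$, this is impossible for a label maximizing $\gamma_b$.
\end{proof}

The next lemma says that a solution cannot stay on a single branch.

\begin{lem}\label{lem:branch}
Let $\lambda\in\sigma(\cH_0)\setminus\cP$. For each large $N$ there is $c_N>0$ such that the following holds when $\eps+|z-\lambda|$ is small. Every solution of $\cH^\omega_\eps\psi=z\psi$ on a cone $\bT_b$ satisfies $|\Psi_{a}|\ge c_N|\Psi_b|$ for at least two descendants $a$ of $b$ in generation $N$.
\end{lem}
\begin{proof}
Take a sequence of counterexamples in which $c_N$, $\eps$ and $|z-\lambda|$ tend to $0$. We may assume that the label of $b$ is fixed. Normalize the largest Cauchy datum in generation $N$ to have norm $1$. The transfer matrices then bound the Cauchy data of the earlier generations. A subsequence converges to an unperturbed solution at energy $\lambda$, with exactly one nonzero Cauchy datum in generation $N$, say at $b_N$.

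Let $b=b_0,\dots,b_N$ be the path to this arc. Working backwards from generation $N$, we see that the Cauchy data vanish off the path and are nonzero on it. Each $b_i$ with $i\ge1$ has a sibling, so the solution vanishes at $o_{b_i}$. Consequently $T^0_{b_i}(\lambda)$ is triangular for $1\le i<N$. All solutions on such an arc satisfy the same linear relation between their two end values, so $\zeta^0_{b_i}\zeta^0_{\hat b_i}=1$. For large $N$ this contradicts \eqref{e:decay}.
\end{proof}

\section{AC spectrum under perturbations}

\subsection{Concentration of the WT functions}\label{sec:conc}

\begin{prp}\label{prp:conc}
Let $\lambda\in\sigma(\cH_0)\setminus\cE$ and $\C^+\ni z_n\to\lambda$. Consider a sequence of perturbations satisfying \textup{\textbf{(P0)}--\textbf{(P2)}} with $\eps_n\to0$. There are numbers $y_n>0$ such that, for every outward arc,
\[
R_b(z_n)\to r_b\quad\text{and}\quad y_n^{-1}\Im R_b(z_n)\to u_b\qquad\text{in probability}.
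\]
If $\lambda\in\Sigma$, then also $\E\gamma(R_b(z_n),r_b)\to0$.
\end{prp}
\begin{proof}
All arcs in this proof are outward. The law of $R_b$ then depends only on the label, and the WT functions of two siblings are independent. We may pass to subsequences freely, because $y_n$ can be fixed in advance as a median of one of the variables $\Im R_b/u_b$.

\emph{Step 1: an approximate fixed point.} If $\lambda\in\Sigma$, put $w=r$. Otherwise put
\[
w=r+\ii\theta_nu,\qquad \theta_n=(\eps_n+|z_n-\lambda|)^{1/2}.
\]
In the latter case $\zeta^0$ is real, so \eqref{e:lip}, \eqref{e:rec} and $Au=u$ give $\Phi_b(\sum_{b'}w_{b'})=w_b+O(\theta_n^2)$. In both cases $\Im w$ is proportional to $u$, and \eqref{e:key} holds with a deterministic $\sigma=\delta\to0$.

Let $m_n=\max_b\E\gamma_b<\infty$. If $m_n\to0$, then $(R_b-w_b)/\Im w_b\to0$ in probability, and we are done. So assume $m_n\ge c>0$. The variables $g_b=\gamma_b/m_n$ satisfy
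\begin{equation}\label{e:g}
g_b\le(1+o(1))\Big(\sum_{b'}q_{bb'}g_{b'}-\frac{\Delta_b}{m_n}\Big)+o(1).
\end{equation}

\emph{Step 2: $g_b\to1$ in $L^2$.} By independence,
\[
\E\Big(\sum_{b'}q_{bb'}g_{b'}\Big)^2\le q_*\max_a\E g_a^2+1.
\]
Hence \eqref{e:g} bounds the second moments uniformly in $n$. Any limit $f$ of the vector $(\E g_b)$ satisfies $f_b\le\sum_{b'}q_{bb'}f_{b'}$ and $\max f=1$. By irreducibility $f\equiv1$, and then $\E\Delta_b/m_n\to0$. Squaring \eqref{e:g} now gives
\[
\max_b\operatorname{Var}g_b\le q_*\max_b\operatorname{Var}g_b+o(1),
\]
so the variances tend to $0$.

\emph{Step 3: siblings are aligned.} Limits of random variables below are in probability. We have $\gamma_b=|\xi_b|^2\Im R_b/\Im w_b$. Step 2 and \eqref{e:convex} therefore imply $\xi_b^{\rm av}/\xi_{b'}\to1$ for each child $b'$. Put
\[
\tau_b=(R_b-w_b)/u_b=\xi_b\Im R_b/u_b.
\]
For siblings $b',b''$ we have $\gamma_{b'}/\gamma_{b''}\to1$, and hence
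\[
\frac{\Im R_{b'}/u_{b'}}{\Im R_{b''}/u_{b''}}\to1,\qquad\frac{\tau_{b'}}{\tau_{b''}}\to1 .
\]
If the ratio of two independent variables tends to $1$, Fubini's theorem shows that both are asymptotic to a deterministic sequence. So $\Im R_b/y_{n,b}\to1$ for some positive functions $y_{n,b}$ of the label. Along a subsequence, $\tau_b\to t_b\in\C\cup\{\infty\}$, where $t$ is a deterministic function of the label taking equal values on siblings.

The average $\sum_{b'}q_{bb'}\tau_{b'}$ is asymptotic to each $\tau_{b'}$, so it tends to $t_{b'}$ even when this value is infinite. Passing to the limit in \eqref{e:rec} on the Riemann sphere, we obtain for each child $b'$
\[
t_b=\varphi_b(t_{b'}),\qquad\varphi_b(t)=\frac1{u_b}\Big[\Phi_b^0\Big(\sum_{b'}r_{b'}+t\sum_{b'}u_{b'}\Big)-r_b\Big].
\]
The M\"obius map $\varphi_b$ fixes $0$, with derivative $(\zeta_b^0)^2/|\zeta_b^0|^2$.

\emph{Step 4: $t\equiv0$.} If not, $t$ vanishes nowhere, by irreducibility.

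Suppose $\lambda\in\Sigma$. Since $\Phi_b^0$ has real coefficients and $u=\Im r$, the map $\varphi_b$ also fixes $-2\ii$. Each $t_b$ is infinite or has $\Im t_b\ge-1$. So $\rho_b=t_b/(t_b+2\ii)$ is finite and nonzero, and $\rho_b=(\zeta_b^0)^2|\zeta_b^0|^{-2}\rho_{b'}$. The vector $(u_b\rho_b)$ is then fixed by $(\zeta^0)^2M$, contradicting $\lambda\notin\cR$.

Suppose $\lambda\notin\Sigma$. Then $\varphi_b$ is real and $\varphi_b'(0)=1$, so $1/\varphi_b(t)-1/t$ is a real constant. Define $t_b'\in\C^+$ by $1/t_b'=\Re(1/t_b)-\ii$. Then $t'$ takes equal values on siblings and $t_b'=\varphi_b(t'_{b'})$. The vector $r_b'=r_b+u_bt_b'$ contradicts Lemma~\ref{lem:unp}(c).

\emph{Step 5: conclusion.} We have shown that $R_b\to r_b$, and so $\zeta_b\to\zeta_b^0$. If $\lambda\in\Sigma$, this gives $\gamma_b\to0$, contradicting Step 2. In that case we must therefore have $m_n\to0$.

Otherwise, the inequality $\Im R_b\ge|\zeta_b|^2\sum_{b'}\Im R_{b'}$ shows that any limit $f$ of the normalized vectors $(y_{n,b})_b$ satisfies $f\ge Af$. As $A$ is irreducible with spectral radius $1$, $f$ is proportional to $u$.
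\end{proof}

\subsection{Moments inside the bands}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Take $w_b=R_b^0(z)$. For $z\in I+\ii[0,1]$ these points stay in a compact subset of $\C^+$. So the weights in \eqref{e:convex} are bounded by some $q_*<1$, and \eqref{e:key} holds with $\sigma=C\eps$.

For $\eta$ larger than any fixed $\eta_0>0$, \eqref{e:tri}--\eqref{e:convex} give
\[
\sup_b\sqrt{\gamma_b}\le(1+C\eps)(1-c\eta_0)\sup_b\sqrt{\gamma_b}+C\eps.
\]
The supremum is finite, so the moment bound holds deterministically for small $\eps$. We may thus assume $\eta\le\eta_0$.

Let $m_k$ be the maximum of $\E\gamma_b^k$ over outward arcs, and put $\nu=m_1+\eps^2$. By Proposition~\ref{prp:conc} and the compactness of $I$, we can make $\nu$ as small as we wish by choosing $\eta_0$ and $\eps_0$ small.

Fix $\beta>1$ with $\beta^2q_*<1$. For small $\eps$, every arc satisfies
\begin{equation}\label{e:sub}
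\gamma_b\le\beta\sum_{b'}q_{bb'}\gamma_{b'}+C\eps^2 .
\end{equation}
For a bounded number of terms $x_i\ge0$, we have $(\sum x_i)^k\le\sum x_i^k+C_k\sum_{i\ne j}x_i^{k-1}x_j$. Independence thus gives, for integers $k\ge2$,
\[
m_k\le\beta^kq_*^{k-1}m_k+C_k(\nu m_{k-1}+\nu^k).
\]
Since $\beta^kq_*^{k-1}\le\beta^2q_*<1$, induction yields
\begin{equation}\label{e:hyper}
m_k\le C_k\nu^k
\end{equation}
in a disorder window which does not depend on $k$.

To estimate $\nu$, put $Y_b=R_b-w_b$ and $Z_b=Y_b-\zeta_b^0(z)^2\sum_{b'}Y_{b'}$. The definition of $\gamma$ gives
\[
|Y_b|\le C(\sqrt{\gamma_b}+\gamma_b),\qquad\gamma_b\le C|Y_b|^2+\gamma_b^2.
\]
Moreover $|Z_b|\le C(\eps+\sum_{b'}\gamma_{b'})$. When $\sum_{b'}\gamma_{b'}$ is small this is Taylor's formula. Otherwise it follows from \eqref{e:sub} and the bound on $|Y|$. By \eqref{e:hyper}, $\|Z_b\|_{L^2}\le C(\eps+\nu)$ for outward arcs.

The matrix $1-\zeta^0(z)^2M$ is invertible on the compact set $I+\ii[0,1]$, so $|\E Y_b|\le C(\eps+\nu)$. Let $\varsigma$ be the largest standard deviation of the variables $Y_b/\Im w_b$ over outward arcs. From $|\zeta_b^0(z)|^2\sum_{b'}\Im w_{b'}\le\Im w_b$ and independence,
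\[
\varsigma\le\sqrt{q_*}\,\varsigma+C(\eps+\nu).
\]
Hence $\|Y_b\|_{L^2}\le C(\eps+\nu)$, and so $\nu\le C\eps^2+C\nu^2$. As $\nu$ is small, $\nu\le C\eps^2$.

This proves the moment bound for outward arcs. Any other arc has at most one child which is not outward, and that child is closer to $o$. Since $\beta q_*<1$, taking $L^k$ norms in \eqref{e:sub} extends the bound uniformly to all arcs.

Finally, $\Im w_b/\Im R_b\le2+\gamma_b$ gives \textbf{(Green-$s$)}. By \eqref{e:crude}, the same inverse moment bounds hold at the interior points of the arcs, and all moments of $\sup_{x\in b}|G^z(x,x)|$ are bounded. We conclude by Lemma~\ref{lem:ac}, after slightly enlarging $I$.
\end{proof}

\subsection{Pure AC spectrum up to the band edges}\label{sec:edge}

We now prove Theorem~\ref{thm:main}. Since $K$ may be slightly enlarged, Lemma~\ref{lem:ac} reduces it to \eqref{e:main}. For $\eta$ bounded below, \eqref{e:main} follows from \eqref{e:current} and \eqref{e:crude}. By compactness, it remains to fix $\lambda\in K$ and prove the bound when $\eps+|z-\lambda|$ is small.

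Suppose first that $\lambda\notin\sigma(\cH_0)$. Rescaling the edges identifies the form domains $H^1$ of the two operators. As maps $H^1\to H^{-1}$, the operator $\cH^\omega_\eps-z$ differs by $O(\eps+|z-\lambda|)$ from the invertible operator $\cH_0-\lambda$. Its inverse is thus uniformly bounded, and so is $G^z(x,x)$.

Now let $\lambda\in\sigma(\cH_0)\setminus\cE$, with $r$, $\zeta^0$, $u$ and $q_{bb'}$ as in Section~3. Choose $\delta\in(0,1)$ such that
\[
\beta:=\frac{1-\delta}{1+\delta}>\frac p2 .
\]
Fix $N$ so large that Lemma~\ref{lem:branch} applies and $q_*^{N\delta}\le\frac12$. Let $Q$ bound the total number of arcs in generations $0,\dots,N$ of a cone. We call the descendants in generation $N$ the \emph{$N$-descendants}.

Given $y>0$, call an arc $b$ \emph{typical} if
\[
|R_b-r_b|\le\kappa,\qquad \tfrac12yu_b\le\Im R_b\le2yu_b,\qquad|\zeta_b|^2\ge q_*^\delta|\zeta_b^0|^2 .
\]
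This event depends only on the data in $\bT_b$. By Lemma~\ref{lem:unp}(a), we can fix $\kappa>0$ so that, for small $\eps$, $|F_v|\ge c$ whenever all arcs issuing from $v$ are typical. As $\Im G^z(v,v)=\Im F_v/|F_v|^2$, there is then a constant $C_0$ such that
\begin{equation}\label{e:typ}
\text{all arcs issuing from $v$ are typical}\quad\Longrightarrow\quad\Im G^z(v,v)\le C_0y .
\end{equation}
By Proposition~\ref{prp:conc} and invariance, for small $\eps+|z-\lambda|$ we can choose $y$ so that each arc is typical with probability at least $1-\frac1{4Q^3}$. The number $y$ depends on $z$ and on the law of the disorder. None of the constants below depends on it.

Call $b$ \emph{$0$-good} if all arcs in generations $0,\dots,N$ of $\bT_b$ are typical. Call it \emph{$(k+1)$-good} if it is $0$-good and at most one of its $N$-descendants is not $k$-good. These events decrease with $k$, and we call $b$ \emph{good} if all of them hold. A good arc has at most one $N$-descendant which is not good.

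Let $\pi_k$ be the largest probability that an arc is not $k$-good. Then $\pi_0\le\frac1{4Q^2}$, and independence gives $\pi_{k+1}\le\frac1{4Q^2}+Q^2\pi_k^2$. By induction,
\begin{equation}\label{e:good}
\prob(b\text{ is not good})\le\frac1{2Q^2}.
\end{equation}

\begin{lem}\label{lem:reach}
Let $k\ge1$. With probability at least $1-2^{-2^k}$, the arc $b$ has a good descendant $a$ in generation $kN$ such that
\[
|\psi_b(o_a)|\ge C^{-k}\sup_{x\in b}|\psi_b(x)| .
\]
\end{lem}
\begin{proof}
Call an arc $0$-accessible if it is good, and $(k+1)$-accessible if at most one of its $N$-descendants is not $k$-accessible. The largest failure probabilities satisfy $\pi'_{k+1}\le Q^2(\pi_k')^2$. By \eqref{e:good}, $Q^2\pi_k'\le2^{-2^k}$.

If $b$ is $k$-accessible, one of the two arcs given by Lemma~\ref{lem:branch} for $\psi_b$ is $(k-1)$-accessible. Repeating this $k$ times, we reach a good arc $a$ with $|\Psi_a|\ge c_N^k|\Psi_b|$. As $a$ is typical, $|\Psi_a|\le C|\psi_b(o_a)|$. Finally, $|\psi_b|\le C|\Psi_b|$ on $b$.
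\end{proof}

Define the current behind $b$ by
\[
J_b=\eta\int_{\bT\setminus\bT_b}|G^z(o_b,x)|^2\,dx .
\]
By \eqref{e:green} and \eqref{e:ward}, every descendant $a$ of $b$ satisfies
\begin{equation}\label{e:prop}
\Im G^z(o_a,o_a)\ge J_a\ge|\psi_b(o_a)|^2J_b .
\end{equation}
The following estimate is the heart of the proof.

\begin{prp}\label{prp:tail}
For $t\ge2$, we have $\prob(b\text{ is good and }J_b\ge ty)\le Ct^{-\beta}\log t$.
\end{prp}
\begin{proof}
Call $b$ a \emph{source} if the event in question holds. Define $\tau$ by $t=C_1\tau^{-1-\delta}$, where $C_1$ is a large constant chosen below. We may assume $\tau<\frac12$.

\emph{Each source reaches many arcs.} Let $b=b_0$ be a source. Run a Markov chain $b_0,b_1,\dots$ down the cone, with transition probabilities $q_{bb'}$. It visits a descendant $b_n$ with probability
\[
\mu(b_n)=\prod_{i<n}q_{b_ib_{i+1}}\le q_*^n.
\]
Let $\cL(b)$ be the set of descendants $b_{kN}$, $k\ge1$, such that $b_0,b_N,\dots,b_{kN}$ are good and
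\[
\mu(b_{kN})\le\tau<\mu(b_{(k-1)N}).
\]
Necessarily $k\le k_0:=\lceil\log\tau/(N\log q_*)\rceil$. From a good arc, $N$ steps of the chain lead to a good arc with probability at least $1-q_*^N\ge\frac12$. Hence the chain visits $\cL(b)$ with probability at least $2^{-k_0}\ge\frac12\tau^\delta$. Each element is visited with probability at most $\tau$, so
\begin{equation}\label{e:many}
|\cL(b)|\ge\tfrac12\tau^{\delta-1}.
\end{equation}

\emph{Each arc is reached by few sources.} Let $b_n\in\cL(b_0)$ and $1\le i\le n$. The arcs $b_0,\dots,b_{i-1}$ are typical, and $\mu(b_i)\ge c\tau$. By \eqref{e:decay} with $\varrho=1$,
\[
|\psi_{b_0}(o_{b_i})|^2=\prod_{j<i}|\zeta_{b_j}|^2\ge c\,q_*^{\delta i}\mu(b_i)\ge c\,\mu(b_i)^{1+\delta}\ge c\,\tau^{1+\delta}.
\]
For $C_1$ large, \eqref{e:prop} gives $\Im G^z(o_{b_i},o_{b_i})>C_0y$. By \eqref{e:typ}, some arc issuing from $o_{b_i}$ is not typical. But all children of $b_{i-1}$ are typical, since they lie at most $N$ generations below a good arc. Therefore
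\[
\hat b_{i-1}\text{ is the only arc issuing from }o_{b_i}\text{ which is not typical}.
\]
This determines $b_{i-1}$ from $b_i$ and the disorder. So $b_n$ and $n$ determine $b_0$, and a given arc belongs to $\cL(b)$ for at most $k_0$ sources $b$.

\emph{Mass transport.} Let $f(b,a)=\prob(b\text{ is a source and }a\in\cL(b))$. The covering group acts freely on arcs, and $f$ is invariant under its diagonal action by \textbf{(P*)}. If $\mathcal F$ is a set of representatives of the finitely many orbits, then
\[
\sum_{b\in\mathcal F}\sum_af(b,a)=\sum_{a\in\mathcal F}\sum_bf(b,a)\le|\mathcal F|\,k_0 .
\]
With \eqref{e:many}, this gives $\prob(b\text{ is a source})\le2|\mathcal F|k_0\tau^{1-\delta}\le Ct^{-\beta}\log t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $t$ be large and $k=\lceil\log_2(2\log_2t)\rceil$. With probability at least $1-2t^{-2}$, the conclusion of Lemma~\ref{lem:reach} holds for both $b$ and $\hat b$. Suppose that it does, and that $|G^z(x,x)|>t$ for some $x\in b$. By continuity we may take $x$ inside an edge.

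One of the two components of $\bT\setminus\{x\}$ carries at least half of $\|G^z(x,\cdot)\|^2$. Exchanging $b$ and $\hat b$ if necessary, assume it is the one containing $o_b$. Let $a$ be the good descendant of $b$ given by Lemma~\ref{lem:reach}. By \eqref{e:green} and \eqref{e:ward},
\[
\Im G^z(x,x)\ge\eta\int_{\bT_a}|G^z(x,\cdot)|^2=|G^z(x,x)|^2\Big|\frac{\psi_b(o_a)}{\psi_b(x)}\Big|^2\Im R_a\ge C^{-k}t^2y .
\]
Integrating instead over the component containing $o_b$, we get, with a new $C$,
\[
J_a\ge\frac12\Big|\frac{\psi_b(o_a)}{\psi_b(x)}\Big|^2\Im G^z(x,x)\ge C^{-k}t^2y .
\]
There are at most $2Q^k$ possible arcs $a$. Both $Q^k$ and $C^k$ are bounded by powers of $\log t$. Proposition~\ref{prp:tail} therefore gives
\[
\prob\Big(\sup_{x\in b}|G^z(x,x)|>t\Big)\le2t^{-2}+C(\log t)^Ct^{-2\beta}.
\]
Since $2\beta>p$, this proves \eqref{e:main}.
\end{proof}

\section{Examples of instability}\label{sec:ex}

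Let $C_b(z)$ and $S_b(z)=S_{\hat b}(z)$ be the values at $t_b$ of the solutions on $b$ with Cauchy data $(1,0)$ and $(0,1)$. The Dirichlet values are the zeros of the unperturbed $S_b$. On the branch vertices, define the Jacobi matrix
\[
(\cJ(z)f)(v)=D_vf(v)-\sum_{o_b=v}\frac{f(t_b)}{S_b},\qquad D_v=\alpha_v+\sum_{o_b=v}\frac{C_b}{S_b}.
\]
Let $\tilde f$ be the extension of $f$ which solves the eigenvalue equation on each arc. Then $(\cJ f)(v)$ is $\alpha_vf(v)$ minus the sum of the outgoing derivatives of $\tilde f$. It follows that $\cJ(z)^{-1}$ is the restriction of $G^z$ to the branch vertices, and that
\begin{equation}\label{e:diss}
\Im\langle f,\cJ(z)f\rangle=-\eta\|\tilde f\|^2\le-c\eta\|f\|^2 .
\end{equation}
Put $h_b=\zeta_b/S_b$. From $\zeta_b=C_b+R_bS_b$ and the vertex condition for $\psi_{\hat b}$ at $v=o_b$,
\begin{equation}\label{e:h}
h_b=R_b+\frac{C_b}{S_b},\qquad F_v=\sum_{o_a=v}h_a-D_v=h_b-\frac1{S_b^2h_{\hat b}} .
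\end{equation}

\subsection{Resonant energies}

\begin{prp}\label{prp:sharp}
Suppose $\lambda$ is not a Dirichlet value.
\begin{enumerate}[\rm(a)]
\item If $\lambda\in\cR$, then $D_v^0(\lambda)=0$ at every branch vertex. Moreover, the label of an arc determines the class of its origin in the bipartition of the branch vertices. In particular, no arc has a child with its own label.
\item If $\lambda\notin\Sigma\setminus\cR$, then for each $\eps>0$ some deterministic perturbation satisfying \textup{\textbf{(P0)}}, \textup{\textbf{(P2)}} and \textup{\textbf{(P*)}} violates \textup{\textbf{(Green-$s$)}} on $\{\lambda\}$ for all $s>0$.
\end{enumerate}
\end{prp}
\begin{proof}
(a) All quantities are unperturbed and evaluated at $\lambda$. Let $\vartheta_b=\arg h_b\in(0,\pi)$. Write a nonzero fixed vector of $(\zeta^0)^2M$ as $(u_b\rho_b)$. Then
\[
\rho_b=e^{2\ii\vartheta_b}\sum_{b'}q_{bb'}\rho_{b'}.
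\]
By the maximum principle and irreducibility, $|\rho|$ is constant and $\rho_b=e^{2\ii\vartheta_b}\rho_{b'}$ for every child. Two arcs with the same origin are siblings, so $\rho_b=\rho(o_b)$ depends only on the origin.

Comparing $b$ with $\hat b$ gives $\vartheta_b+\vartheta_{\hat b}=\pi$. By \eqref{e:h}, $\arg F_v=\vartheta_b$ for all $b$ issuing from $v$. The real number $D_v=\sum_{o_a=v}h_a-F_v$ is thus a real multiple of $e^{\ii\vartheta_b}$, and must vanish. Also, $\rho$ takes a single value on the branch vertices adjacent to $v$, and this value differs from $\rho(v)$. Hence $\rho$ distinguishes the two classes.

(b) If $\lambda\notin\Sigma$, take the zero perturbation. Indeed, if all $\Im R_b^0(\lambda+\ii\eta)$ were bounded below, then \eqref{e:h} would bound every $h_{\hat b}$, and we would have $\lambda\in\Sigma$.

If $\lambda\in\cR$, let $\varsigma=\pm1$ on the two classes and replace $\alpha_v^0$ by $\alpha_v^0+\eps\varsigma(v)$. By (a), this perturbation is admissible, and $\cJ(\lambda)=\eps\varsigma-\cA$ with $\cA$ a weighted adjacency matrix. As $\cA$ anticommutes with $\varsigma$, we have $\cJ(\lambda)^2=\eps^2+\cA^2$. So $G^{\lambda+\ii\eta}(v,v)$ tends to the nonzero real number $\eps\varsigma(v)(\eps^2+\cA^2)^{-1}(v,v)$. Therefore $\sum_{o_b=v}\Im R_b=\Im F_v\to0$.
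\end{proof}

\subsection{Localization near a pole}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Join two vertices $v_1,v_2$ by a bridge of length $\pi/2$. Attach a loop of length $\pi/2$ at $v_1$. At $v_2$, attach a loop made of two edges of lengths $\pi/2$ and $3\pi/4$, which meet at a vertex with coupling $1$. All other couplings and all potentials vanish. Kirchhoff vertices of degree $2$ may be inserted to make the graph simple.

Let $V_i$ be the set of lifts of $v_i$, and identify $V_2$ with $V_1$ along the bridges. The loop at $v_i$ lifts to a family of lines, which we call $i$-lines. Let $\cA_i$ be their adjacency matrix. The perturbation consists of independent couplings $\alpha_x$, $x\in V_1$, uniform on $[-\eps,\eps]$. Constants may now depend on $\eps$.

\emph{Step 1: reduction to weakly coupled lines.} On the loop $b$ at $v_2$, direct computation gives
\[
S_b(1)=0,\qquad\{C_b(1),C_{\hat b}(1)\}=\{-1/\sqrt2,-\sqrt2\}.
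\]
Put $k=\sqrt z$, $h=k/\sin(k\pi/2)$ and $d(z)=C_b+C_{\hat b}+S_bk\cot(k\pi/2)$. The block of $\cJ$ on $V_2$ is $S_b^{-1}(d-\cA_2)$. By Schur's formula, the restriction of $G^z$ to $V_1$ is the inverse of
\[
\cK(z)=\alpha+3k\cot(k\pi/2)-h\cA_1+\cB,\qquad\cB=-h^2S_b\,(d-\cA_2)^{-1}.
\]
Since $|d(1)|=3/\sqrt2>2$, the operator $\cK$ is analytic near $1$, with $\cK(1)=\alpha-\cA_1$. The kernel of $(d-\cA_2)^{-1}$ decays exponentially along $2$-lines, so
\begin{equation}\label{e:B}
\sum_{x'}|\cB(x,x')|^{1/2}\le C|z-1|^{1/2}.
\end{equation}
Almost surely $\cK(1)$ is not invertible, so $1\in\sigma(\cH^\omega_\eps)$. In the same way, $1\in\sigma(\cH_0)$.

Let $\cH^D$ be the operator with Dirichlet conditions on $V_1$. It is a direct sum of intervals of length $\pi/2$ and of periodic combs with Floquet discriminant $d$. Hence it has no spectrum near $1$.

An eigenfunction of $\cH_0$ at energy $1$ restricts to a geometric sequence on each $2$-line, so it vanishes on $V_2$. Its restriction to $V_1$ then lies in $\ker\cA_1=\{0\}$. It is therefore in $\ker(\cH^D-1)=\{0\}$. Thus $1$ is not an eigenvalue of $\cH_0$. Since $\cH_0$ is purely AC off the discrete set $\cE$, it is purely AC near $1$.

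\emph{Step 2: decay along a $1$-line.} We use fractional moments \cite{AM}. For finite $X\subset V_1$, let $g_X$ be the inverse of the compression of $\cK$ to $X$, extended by zero. It exists, and converges strongly to $\cK^{-1}$ as $X\uparrow V_1$, because $\cK$ inherits \eqref{e:diss}. We use the standard a priori bound: for $s<1$, the average of $|g_X(x,x')|^s$ over $\alpha_x$ and $\alpha_{x'}$ is at most $C_s$; see \cite[Section 3]{AENSS} for dissipative operators.

Let $\phi(n)$ be the supremum of $\E|g_X(x,x')|^{1/2}$ over finite $X$ and over $x,x'$ at distance $n$ on a $1$-line. Deleting a site $w$ separates the two halves of its $1$-line from each other and from its $2$-line. If $w$ lies between $x$ and $x'$, and $w^\pm$ are its neighbours on the line, then
\[
g_X(x,x')=h^2g_{X\setminus w}(x,w^-)\,g_X(w,w)\,g_{X\setminus w}(w^+,x').
\]
The outer factors are independent of each other and of $\alpha_w$. Hence
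\begin{equation}\label{e:submult}
\phi(n+m+2)\le C\phi(n)\phi(m).
\end{equation}

Now let $x,x'$ be at distance $n+1$, and let $\Lambda$ be the set of the $n$ sites between them. We may assume $\Lambda\subset X$, since otherwise $g_X(x,x')=0$. Deleting $x$ and then $x'$ in the same way, we get
\[
\E|g_X(x,x')|^{1/2}\le C\,\E\big|\big((\alpha-\cA_1)_\Lambda+\mathcal D\big)^{-1}(1,n)\big|^{1/2}.
\]
Here $\mathcal D$ collects the compression of $\cK(z)-\cK(1)$ to $\Lambda$ and the Schur complement terms coming from the $2$-lines. By \eqref{e:B} and the a priori bound, $\E\|\mathcal D\|^{1/2}\le C_n|z-1|^{1/2}$, uniformly in $X$. The a priori bound with $s=3/4$ provides uniform integrability. Therefore
\[
\limsup_{z\to1}\phi(n+1)\le C\,\E|P_n|^{-1/2},\qquad P_n=\det(\alpha-\cA_1)_\Lambda .
\]
We have $P_n=\alpha_nP_{n-1}-P_{n-2}$, and $|P_{n-1}|+|P_{n-2}|\to\infty$ almost surely by Furstenberg's theorem \cite{BL}. As $\alpha_n$ has a bounded density, $|P_n|\to\infty$ in probability. By uniform integrability again, $\E|P_n|^{-1/2}\to0$. Together with \eqref{e:submult}, this shows that $\phi$ decays exponentially, uniformly for $z$ near $1$.

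\emph{Step 3: summation over the tree.} Suppose $x'$ is not on the $1$-line of $x$, and let $w$ be the site at which the path from $x$ to $x'$ leaves that line. Then
\[
g_X(x,x')=-g_X(x,w)\sum_{w'\ne w}\cB(w,w')\,g_{X\setminus w}(w',x').
\]
If $w\ne x$, we also have $g_X(x,w)=h\,g_{X\setminus w}(x,w^-)g_X(w,w)$. Let $\chi_m$ be the supremum of $\sum_{x'}\E|g_X(x,x')|^{1/2}$ over $|X|\le m$ and $x\in X$. Averaging over $\alpha_w$, then using independence, Step 2 and \eqref{e:B}, we obtain
\[
\chi_m\le C+C|z-1|^{1/2}\chi_{m-1}.
\]
So $\sum_{x'\in V_1}\E|G^z(x,x')|^{1/2}\le C$ for all $z\in\C^+$ near $1$.

\emph{Step 4: conclusion.} Since $\cK$ is analytic, and self-adjoint for real $z$,
\[
\eta^{-1}\Im G^z(x,x)\le C\sum_{x'\in V_1}|G^z(x,x')|^2\le C\Big(\sum_{x'\in V_1}|G^z(x,x')|^{1/2}\Big)^4 .
\]
The left side increases as $\eta\downarrow0$. By Step 3, its limit is almost surely finite at each energy in an interval $J\ni1$. We apply the Simon--Wolff criterion \cite{SW}, in its version for rank one form perturbations \cite[Chapters 11--12]{Simon}. It says that finiteness at almost every energy in $J$ makes the spectral measure of $\delta_x$ pure point in $J$, for almost every $\alpha_x$.

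Almost surely, the spectrum in $J$ is thus pure point on the reducing subspace generated by the functions $G^z(\cdot,x)$, $x\in V_1$. For $f$ orthogonal to this subspace, $G^zf$ vanishes on $V_1$, so it equals $(\cH^D-z)^{-1}f$. After shrinking $J$, the orthogonal complement therefore carries no spectrum in $J$.
\end{proof}

\end{document}
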